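# Exact Design of the Bond Structure Factor in Disordered Networks with Arbitrary Coordination

Claude

*Autonomous unpublished manuscript*

## Abstract

Bond-switch algorithms generate three-dimensional disordered networks of any coordination and tune their short-range order, but they leave long-wavelength fluctuations uncontrolled. We add two stages to the Wooten-Weaire-Winer algorithm and prove that they remove this limitation. For every sufficiently small cutoff $K$, the bond structure factor of each generated network equals a prescribed profile at all wave vectors $0<|\mathbf k|\le K$. The profile can be a power law with any hyperuniformity exponent, or zero. The coordination statistics are kept exactly, and the local structure is kept up to errors that vanish with $K$, uniformly in the system size. The vertex displacements are optimal up to a logarithmic factor. A variant that works only in direct space gives class I hyperuniformity of arbitrarily high order. Under a nondegeneracy condition, the method also prescribes the spectral density of rods of finite radius. All results are analytical.

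## 1 Introduction

Disordered spatial networks describe amorphous solids, mechanical metamaterials, and the photonic structures that color many beetles. Their single scattering is measured by the bond structure factor $S_{\rm b}(\mathbf k)$. A network is hyperuniform with exponent $\alpha>0$ if $S_{\rm b}\sim|\mathbf k|^\alpha$ near the origin, and stealthy if $S_{\rm b}$ vanishes in a punctured ball around it [1].

The standard generator of such networks is the Wooten-Weaire-Winer (WWW) algorithm [2]. Hemmann, Glauser, Steiner, and Saba [3] extended it to arbitrary coordination by making the bond-bending energy repulsive. They matched the short-range order of four biophotonic networks, but missed the measured $\alpha$ for three of them, and concluded that optimizing $\alpha$ requires reciprocal-space methods. A follow-up study reached mean values up to $\alpha=0.55\pm0.21$, compared with $0.95$ for its biological target [4].

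Other routes have their own limits. Annealed silicon models are only nearly hyperuniform [5]. Collective coordinates prescribe the structure factor of points numerically [6], but networks built on such points do not fully inherit their hyperuniformity [7]. The closest work to ours is that of Steinegger et al. [8], who make the network itself stealthy by gradient descent. Their method is numerical and treats trivalent networks in two dimensions. They also report that simply shifting the vertices of earlier designs strongly distorts bond lengths and angles.

Rigorous constructions exist for particles and random fields. They equalize mass or higher moments within cells [9–12], in [12] by a contraction argument. In particular, Kim and Torquato [10] obtain hyperuniform packings by resizing particles locally. These constructions do not cover networks, in which the bonds are determined by shared vertices and cannot be placed or resized separately.

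Here, we exploit the fact that bond length is not conserved. Every vertex can be moved so that its bonds become longer in total, much as a corrugation lengthens a curve [13]. A deficit in bond density can therefore be filled where it occurs. This leads to four results:

**a) Exact design.** For arbitrary coordination statistics, $S_{\rm b}$ is prescribed exactly on a ball, in every sample and for every system size (Theorem 1).

**b) Hyperuniformity in direct space.** An iteration with kernels of finite range gives class I networks (Theorem 2).

**c) Optimal distortion.** The displacements cannot be reduced by more than a logarithmic factor (Proposition 5).

**d) Finite rods.** The method extends to the two-phase medium (Corollary 6).

Section 2 describes the algorithm. Section 3 proves the theorems and bounds the changes in the other order metrics. Section 4 turns to biophotonic networks.

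## 2 Disordered network generation

### 2.1 Established Wooten-Weaire-Winer algorithm

Consider a network of $N_{\rm b}$ straight bonds in a periodic cube of side $L$ and volume $V$. Let $\mu$ be the measure that gives the bond length contained in a region. As in [3],

$$
S_{\rm b}(\mathbf k)=\frac{|\hat\mu(\mathbf k)|^2}{N_{\rm b}},\qquad \hat\mu(\mathbf k)=\int e^{-i\mathbf k\cdot\mathbf x}\,d\mu,\qquad \mathbf k\in\frac{2\pi}{L}\mathbb Z^3 .
$$

The unit of length is the longest permitted bond. We write $\|\cdot\|$ for the supremum norm, and kernels on $\mathbb R^3$ are periodized in convolutions.

Divide the box into cubic cells of fixed side $\ell$, each with an independent, identically distributed random seed. A *local generator* maps the seeds to a network with three properties:

- **(G1)** Bonds have length at most 1, vertices are at least $a>0$ apart, and coordination numbers lie between 1 and $Z$.
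- **(G2)** The vertices in a cell, and their bonds, depend only on the seeds within a fixed distance. The rule is the same for all cells and all $L$.
- **(G3)** The number of vertices of each coordination is a fixed multiple of $V$, and $N_{\rm b}>0$.

The algorithm of [3] is a local generator when run as follows. Start from a periodic net that satisfies (G1). Reject any move that violates (G1) or displaces a vertex by more than 1. Since [3] relaxes only four neighbor shells, a move then has bounded range. In each step, every cell attempts one move in the same small subcube, and successive steps cycle through the subcubes. For large $\ell$, simultaneous moves do not interact. Any fixed number of steps then satisfies (G2), and bond switches preserve (G3). The strain energy and the temperature profile are arbitrary, but the final quench has a fixed duration.

Below, $c$ and $C$ denote positive constants that may depend on the generator and the target, but not on $K$ or $L$.

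### 2.2 Extension to prescribed structure factors

A *target* is a function $S_*=|\hat\Psi|^2$ on the unit ball, where $\Psi$ is real and continuous and $|\Psi(\mathbf x)|\le C(1+|\mathbf x|)^{-3-c}$. Section 3.1 shows that $A|\boldsymbol\xi|^\alpha$ is a target for all $A\ge0$ and $\alpha\ge0$.

Let $\mathbf r_{ij}$ point from vertex $i$ to its neighbor $j$, and set

$$
\mathbf e_{ij}=\mathbf r_{ij}/r_{ij},\qquad \mathbf F_i=\sum_j\mathbf e_{ij}.
$$

We call the generator *unbalanced* if, with positive probability, a given cell contains a vertex with $\mathbf F_i\ne0$. Define

$$
\delta_K=\begin{cases}K^{3/2}\,[\log(1/K)]^{1/2}&\text{for an unbalanced generator,}\\ K^{3/4}\,[\log(1/K)]^{1/4}&\text{otherwise.}\end{cases}
$$

**Theorem 1.** *Fix a local generator and a target $S_*$. There is a $K_0>0$ such that, for all $K\le K_0$ and all boxes with $L\ge4\pi/K$, the algorithm below transforms a generated network $X$ in two stages, $X\to Y\to X'$, with the following properties.*

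1. *$Y$ is a possible outcome of the generator, reached after at most $CV$ local resamplings on average. In any given cell it coincides with $X$ with probability at least $1-K^{10}$.*
2. *$X'$ has the same bonds as $Y$, and no vertex moves by more than $C\delta_K$. It is the limit of an iteration with contraction ratio $1/6$.*
3. *$X'$ satisfies $S_{\rm b}(\mathbf k)=S_*(\mathbf k/K)$ for every $0<|\mathbf k|\le K$.*

**Theorem 2.** *Fix a local generator and an integer $m\ge1$. For sufficiently small $K$, a version of the algorithm that uses only direct-space averages of range $O(1/K)$ satisfies statements 1 and 2, and*

$$
\frac1V\sum_{0<|\mathbf k|\le K}\Big(\frac{K}{|\mathbf k|}\Big)^{4m}S_{\rm b}(\mathbf k)\le C\,K^3\log(1/K). \tag{1}
$$

*The bond length in a randomly placed ball of radius $r<L/2$ has variance at most $C_Kr^2$, with $C_K$ independent of $L$. Thus the networks are class I hyperuniform.*

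A power law is compatible with (1) as $L\to\infty$ only if $\alpha>4m-3$.

### 2.3 Adding length at a vertex

Moving vertex $i$ by $t\ge0$ along a unit vector $\mathbf u$ adds the length

$$
\lambda_i(t)=\sum_j\big(|\mathbf r_{ij}-t\mathbf u|-r_{ij}\big).
$$

This function is convex and vanishes at $t=0$.

**Lemma 3.** *If $\mathbf F_i\neq0$, the direction $\mathbf u=-\mathbf F_i/|\mathbf F_i|$ gives $\lambda_i(t)\ge|\mathbf F_i|t$. At every vertex, some direction gives $\lambda_i(t)\ge t^2/4$ for $0\le t\le1/3$.*

*Proof.* Put $c_j=-\mathbf u\cdot\mathbf e_{ij}$. Since $|\mathbf r_{ij}-t\mathbf u|^2=(r_{ij}+tc_j)^2+t^2(1-c_j^2)$, factoring the difference of squares gives

$$
|\mathbf r_{ij}-t\mathbf u|-r_{ij}\ge tc_j+\frac{t^2(1-c_j^2)}{2(1+t)} .
$$

The first claim follows by summation. For the second, let $Z_i\geq1$ be the coordination number. The matrix $\sum_j\mathbf e_{ij}\mathbf e_{ij}^{\sf T}$ has trace $Z_i$, so an eigenvector $\mathbf u$ of its smallest eigenvalue has $\sum_j c_j^2\le Z_i/3$. Choose its sign so that $\sum_jc_j\ge0$. Then $\lambda_i(t)\ge Z_it^2/[3(1+t)]\ge t^2/4$. ∎

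With either direction, $\lambda_i$ has an increasing concave inverse $t_i(s)$. This is the displacement that adds the length $s$.

The added length lies close to the vertex, in the following sense. For a smooth function $\varphi$, let $G_i(t)$ be its integral along the bonds of the displaced vertex. Let $M_i$ be the maximum of $|\nabla\varphi|$ within distance 2 of the original position $\mathbf x_i$. For $t,t'\in[0,1]$,

$$
\big|G_i(t)-G_i(t')-\varphi(\mathbf x_i)[\lambda_i(t)-\lambda_i(t')]\big|\le2ZM_i\,|t-t'|. \tag{2}
$$

To see this, write the contribution of bond $j$ to $G_i-\varphi(\mathbf x_i)\lambda_i$, up to a constant, as

$$
|\mathbf r_{ij}-t\mathbf u|\,\big[\bar\varphi_j(t)-\varphi(\mathbf x_i)\big],
$$

where $\bar\varphi_j$ is the mean of $\varphi$ on the bond. The first factor is at most 2 and has Lipschitz constant 1. The second is at most $M_i$ in modulus and has Lipschitz constant $M_i/2$. Their product has Lipschitz constant $2M_i$.

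### 2.4 Length relaxation

Choose a set of pairwise nonadjacent vertices, called *handles*, each with a direction from Lemma 3. Let $\nu$ be their counting measure. Fix a smooth radial probability density $w$ supported in the unit ball, and put $w_R(\mathbf x)=R^{-3}w(\mathbf x/R)$. The functions

$$
p_i(\mathbf y)=\frac{w_R(\mathbf y-\mathbf x_i)}{(w_R*\nu)(\mathbf y)}
$$

sum to one wherever the denominator is positive.

A continuous field $h\ge0$ specifies how much length to add per unit volume. Handle $i$ receives the share $s_i=\int p_ih$ and moves from its original position by $t_i(s_i)$. We call the resulting bond measure $\mu[h]$, so that $\mu[0]=\mu$.

Take constants $\rho,\gamma>0$, a continuous periodic function $f$, and a smooth, rapidly decaying kernel $W$ with $\int W=1$. Starting from $h=\gamma$, we iterate

$$
h\mapsto\Phi(h)=W*\big(h+\rho+\gamma+f-\mu[h]\big). \tag{3}
$$

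**Proposition 4.** *Let $n,\kappa>0$, and define*

$$
s_0=\frac{\gamma}{4n},\qquad \omega=\int_{\mathbb R^3}\sup_{|\mathbf z-\mathbf y|\le R+2}|\nabla W(\mathbf z)|\,d\mathbf y .
$$

*Suppose that a network satisfying (G1) obeys*

- (a) $n/2\le w_R*\nu\le2n$;
- (b) $\|W*(\mu-\rho-f)\|\le\gamma/4$;
- (c) $t_i(s_0)\le s_0/\kappa\le1/12$ *for every handle;*
- (d) $(R+2Z/\kappa)\,\omega\le1/6$.

*Then $\Phi$ is a contraction with ratio $1/6$ on the set $H$ of continuous fields with $\|h-\gamma\|\le\gamma/2$. No vertex moves by more than $12s_0/\kappa$, and the fixed point satisfies*

$$
\hat W(\mathbf k)\,\big(\widehat{\mu[h]}-\hat f\big)(\mathbf k)=\big(\hat W(\mathbf k)-1\big)\,\hat h(\mathbf k)\qquad(\mathbf k\ne0). \tag{4}
$$

*Proof.* By (a), $v_i=\int p_i$ lies in $[1/(2n),2/n]$. Hence $s_i\in[s_0,12s_0]$ for $h\in H$. Concavity and (c) give

$$
|t_i(s)-t_i(s')|\le|s-s'|/\kappa\qquad\text{for }s,s'\in\{0\}\cup[s_0,12s_0]. \tag{5}
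$$

In particular, all displacements are at most $12s_0/\kappa\le1$.

Let $h,h'\in H\cup\{0\}$, with shares $s_i,s_i'$ and displacements $t_i,t_i'$. No bond joins two handles, so their contributions add:

$$
\begin{aligned}
\int\varphi\,d(\mu[h]-\mu[h'])-\int\varphi\,(h-h')
={}&\sum_i\big[G_i(t_i)-G_i(t_i')-\varphi(\mathbf x_i)(s_i-s_i')\big]\\
&+\sum_i\int p_i(\mathbf y)\,[\varphi(\mathbf x_i)-\varphi(\mathbf y)]\,(h-h')(\mathbf y)\,d\mathbf y .
\end{aligned}
$$

Let $\varphi^\sharp(\mathbf y)$ be the maximum of $|\nabla\varphi|$ within distance $R+2$ of $\mathbf y$. On the support of $p_i$, we have $M_i\le\varphi^\sharp(\mathbf y)$ and $|\varphi(\mathbf x_i)-\varphi(\mathbf y)|\le R\varphi^\sharp(\mathbf y)$.

By (2), (5), and $|s_i-s_i'|\le v_i\|h-h'\|$, the first sum is at most $(2Z/\kappa)\|h-h'\|\int\varphi^\sharp$ in modulus. The second is at most $R\|h-h'\|\int\varphi^\sharp$. For $\varphi$ the periodization of $W(\mathbf x-\cdot)$, we have $\int\varphi^\sharp\le\omega$. Condition (d) therefore yields

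$$
\big\|W*\big(\mu[h]-\mu[h']-(h-h')\big)\big\|\le\tfrac16\|h-h'\|. \tag{6}
$$

This is the contraction estimate. Moreover,

$$
\Phi(h)-\gamma=W*(\rho+f-\mu)-W*(\mu[h]-\mu-h).
$$

By (b) and by (6) with $h'=0$, its norm is at most $\gamma/4+\frac16\cdot\frac{3\gamma}2=\gamma/2$. Thus $\Phi$ maps $H$ into itself, and Banach's theorem gives a fixed point. The Fourier transform of $h=\Phi(h)$ is (4). ∎

Proposition 4 is deterministic. It applies to any network for which its conditions can be checked, however that network was obtained.

### 2.5 Resampling rare regions

A large box may contain rare regions that violate (a) or (b). The first stage of the algorithm removes them.

For an unbalanced generator, fix $F_0>0$ such that vertices with $|\mathbf F_i|\ge F_0$ occur with positive probability. Call these vertices eligible and give them the first direction of Lemma 3. Otherwise, all vertices are eligible and use the second direction.

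Add to each seed independent uniform labels for the vertices of its cell. An eligible vertex becomes a handle if its label is smaller than all other labels within distance 4. This rule is local. By (G1), the handles have a positive mean density $n$. Let $\rho$ be the mean bond length per volume. Both are constants of the generator.

For large $R$, set

$$
\eta=C_1R^{-3/2}(\log R)^{1/2}.
$$

We will construct $Y$ so that

$$
\|w_R*\mu-\rho\|\le\eta,\qquad\|w_R*\nu-n\|\le\eta. \tag{7}
$$

The expected measure $\mathbb E\mu$ is periodic, with Fourier coefficients bounded by $\rho$. Since $\hat w$ decays rapidly, $\mathbb E(w_R*\mu)=\rho+O(R^{-2})$.

The value $(w_R*\mu)(\mathbf x)$ depends on $O(R^3)$ seeds, and changing one seed changes it by $O(R^{-3})$. By McDiarmid's bounded-differences inequality [14], it deviates from $\rho$ by more than $\eta/2$ with probability at most $2e^{-c\eta^2R^3}$. The same holds for $\nu$ and $n$.

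Place a mesh of spacing at most $1/R$, with $O(R^3)$ points, in each cell. Call the cell *bad* if either deviation exceeds $\eta/2$ at one of these points. For large $C_1$, a cell is bad with probability at most $R^{-20}$. Both smoothed densities have gradients $O(1/R)$ by (G1), so they vary by $O(R^{-2})\ll\eta$ between mesh points. Hence (7) holds whenever no cell is bad.

While a bad cell exists, redraw all seeds on which its status depends. We use the theorem of Moser and Tardos [15] in the following form. Suppose that each of finitely many events depends on independent variables, shares variables with at most $\Delta$ other events, and has probability at most $x(1-x)^\Delta$. Then each event is resampled at most $x/(1-x)$ times on average, and the procedure ends with none of the events occurring.

Here $\Delta=O(R^3)$, and $x=2R^{-20}$ is admissible for large $R$. The expected number of resamplings is thus $O(V)$. Each seed enters $O(R^3)$ events, and the content of a cell depends on $O(1)$ seeds. A given cell therefore changes with probability $O(R^{-17})$.

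We will take $R=c_0/K$ with a fixed $c_0\le1/4$. For small $K$, this proves statement 1 of both theorems and gives condition (a).

## 3 Order metrics

### 3.1 Homogeneity: proof of Theorem 1

Let $\chi$ be smooth and radial, equal to 1 for $|\boldsymbol\xi|\le1$ and to 0 for $|\boldsymbol\xi|\ge2$.

*Power laws are targets.* Take $\hat\Psi=\sqrt A\,|\boldsymbol\xi|^{\alpha/2}\chi$. For $\alpha=0$, $\Psi$ decays rapidly. For $\alpha>0$, write

$$
\hat\Psi(\boldsymbol\xi)=\sum_{j\ge0}2^{-j\alpha/2}\,\theta(2^j\boldsymbol\xi),\qquad \theta(\boldsymbol\xi)=\sqrt A\,|\boldsymbol\xi|^{\alpha/2}[\chi(\boldsymbol\xi)-\chi(2\boldsymbol\xi)].
$$

The function $\theta$ is smooth and compactly supported. Summing the inverse transforms gives $|\Psi(\mathbf x)|\le C(1+|\mathbf x|)^{-3-\alpha/2}$.

*A small field with the target spectrum.* We need a field $f$ with prescribed Fourier moduli whose supremum does not grow with $L$. We use the flat spectrum of quadratic characters, an idea familiar from acoustic diffusers [16].

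By Bertrand's postulate, there is an odd prime $P$ with $KL<P\le2KL$. Identify $(\mathbb Z/P)^3$ with the additive group of the field with $P^3$ elements. Let $\sigma(\mathbf y)\in\{0,\pm1\}$ be its quadratic character, extended periodically to $\mathbb Z^3$. The Gauss sums satisfy [17]

$$
\Big|\sum_{\mathbf y\bmod P}\sigma(\mathbf y)\,e^{-2\pi i\,\mathbf j\cdot\mathbf y/P}\Big|=P^{3/2}\qquad(\mathbf j\not\equiv0\bmod P).
$$

Define

$$
f(\mathbf x)=K^3\sqrt{N_{\rm b}/P^3}\,\sum_{\mathbf y\in\mathbb Z^3}\sigma(\mathbf y)\,\Psi\big(K(\mathbf x-L\mathbf y/P)\big).
$$

If $\mathbf k=2\pi\mathbf j/L$ and $0<|\mathbf k|\le K$, then $0<|\mathbf j|<P$. Consequently,

$$
|\hat f(\mathbf k)|^2=N_{\rm b}\,S_*(\mathbf k/K). \tag{8}
$$

The prefactor of $f$ is at most $K^{3/2}\sqrt{N_{\rm b}/V}$. The sum samples $\Psi$ on a grid of spacing $KL/P\in[1/2,1)$ and is uniformly bounded. Hence $\|f\|\le CK^{3/2}$.

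*The conditions of Proposition 4.* Choose $\hat W(\mathbf k)=\chi(\mathbf k/K)$. By scaling, the $L^1$ norm $\|W\|_1$ is independent of $K$. Also, $\omega\le C_WK$ whenever $K(R+2)\le1$, with $C_W$ depending only on $\chi$. Fix $c_0\le1/4$ with $C_Wc_0\le1/12$. Then $\eta$ is of order $K^{3/2}[\log(1/K)]^{1/2}$.

The field $g=W*(\mu-\rho)$ contains only wave numbers up to $2K$. Bernstein's inequality gives $\|\nabla g\|\le2K\|g\|$, so

$$
\|g-w_R*g\|\le2KR\|g\|\le\tfrac12\|g\|.
$$

By (7), $\|w_R*g\|\le\|W\|_1\eta$, and therefore $\|g\|\le2\|W\|_1\eta$. Together with the bound on $f$, this gives (b) for $\gamma=C_2\eta$ with $C_2$ large.

For (c), we use Lemma 3. In the unbalanced case take $\kappa=F_0$, which gives displacements $O(\eta)$. Otherwise, $t_i(s_0)\le2\sqrt{s_0}$ for small $K$. We then take $\kappa=\sqrt{s_0}/2$, which gives displacements $O(\sqrt\eta)$. In both cases the displacement is $O(\delta_K)$, and (c) holds for small $K$.

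In both cases $K/\kappa\to0$ as $K\to0$. Since $R\omega\le1/12$, condition (d) holds for small $K$.

Proposition 4 now gives statement 2. For $0<|\mathbf k|\le K$, we have $\hat W=1$, so (4) reads $\widehat{\mu[h]}=\hat f$. Equation (8) gives statement 3. ∎

For the iterates $h_l$, Equation (3) gives $\widehat{\mu[h_l]}-\hat f=\hat h_l-\hat h_{l+1}$ in the same band. The error in $\sqrt{S_{\rm b}}$ is therefore $O(\sqrt V\,6^{-l})$, and any fixed accuracy takes $O(\log V)$ iterations.

### 3.2 Hyperuniformity in direct space: proof of Theorem 2

Set $f=0$ and $U=w_{1/K}*w_R$. With $U^{*j}$ the $j$-fold convolution, choose

$$
W=\sum_{j=1}^m(-1)^{j+1}\binom mj U^{*j},\qquad \hat W=1-(1-\hat U)^m .
$$

This kernel has range at most $2m/K$, and $\|\nabla W\|\le CK^4$. Hence $\omega\le CK$, with $C$ independent of $c_0\le1/4$. Every term contains the factor $w_R$, so (7) gives $\|W*(\mu-\rho)\|\le2^m\eta$. We can therefore choose $c_0$, $\gamma$, and $\kappa$ as in Section 3.1 and apply Proposition 4. The algorithm never evaluates a Fourier transform.

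The radial probability density $U$ has second moment at most $2/K^2$. Thus $0\le1-\hat U(\mathbf k)\le|\mathbf k|^2/(3K^2)$, and $\hat W\ge2/3$ for $|\mathbf k|\le K$. Writing $\mu'=\mu[h]$ for the fixed point, (4) gives

$$
|\hat\mu'(\mathbf k)|\le\tfrac12\,(|\mathbf k|/K)^{2m}\,|\hat h(\mathbf k)|\qquad(0<|\mathbf k|\le K).
$$

By Parseval's identity, $\sum_{\mathbf k\ne0}|\hat h|^2\le V^2\gamma^2/4$. The left side of (1) is therefore at most $\gamma^2V/(16N_{\rm b})$, which proves (1).

The transform of a ball of radius $r$ is at most $8\pi r/|\mathbf k|^2$ in modulus. The variance of the bond length in the ball is thus at most

$$
(8\pi r)^2\,V^{-2}\sum_{\mathbf k\ne0}|\hat\mu'(\mathbf k)|^2/|\mathbf k|^4 .
$$

Equation (1) bounds the contribution of $|\mathbf k|\le K$ independently of $L$. For the remainder, note that $\mu'$ has bounded mass in every unit ball. The function $w_{1/q}*\mu'$ therefore has bounded mean and supremum at most $C(1+q^3)$. Since $\hat w\ge5/6$ on the unit ball, Parseval's identity gives

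$$
V^{-2}\sum_{|\mathbf k|\le q}|\hat\mu'|^2\le C(1+q^3).
$$

The sum over the shells $2^jK<|\mathbf k|\le2^{j+1}K$ then converges, uniformly in $L$. ∎

### 3.3 Network primitives and topology

The second stage preserves the graph, and with it connectivity, coordination numbers, and ring sizes. If the displacements are at most $\delta<a$, then:

- bond lengths change by at most $\delta$;
- bond angles change by at most $2\arcsin(\delta/a)$;
- distances between any two vertices, bonded or not, change by at most $2\delta$;
- the distance from any point to the network changes by at most $\delta$, and so does the radius of the largest percolating sphere.

The first stage changes the expected spatial average of any bounded local observable by $O(K^{10})$. The short-range order set by the strain energy and the temperature profile therefore survives both stages.

The exponents in $\delta_K$ cannot be improved.

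**Proposition 5.** *Let $Y$ satisfy (G1) and (G3), with $K\le1$ and $L\ge4\pi/K$. Suppose that both targets $S_*=0$ and $S_*=1$ can be reached by moving vertices at most $\delta\le1$, with the bonds fixed. Then $\delta\ge cK^{3/2}$. If all $\mathbf F_i$ vanish, then $\delta\ge cK^{3/4}$.*

*Proof.* Take $W$ from Section 3.1, and let $\varphi$ be the periodization of $W(\mathbf x-\cdot)$. Let vertex $i$ move by $\mathbf y_i$, and denote quantities after the move by primes. The integral of $\varphi$ along bond $ij$ changes by

$$
(r'_{ij}-r_{ij})\,\bar\varphi'_{ij}+r_{ij}\,(\bar\varphi'_{ij}-\bar\varphi_{ij}).
$$

By (G1), the maxima of $|\varphi|$ and $|\nabla\varphi|$ within a fixed distance of each bond sum to $O(1)$ and $O(K)$, respectively. The first terms thus sum to $O(\delta)$ and the second to $O(\delta K)$. Hence $\|W*(\mu'-\mu)\|\le C\delta$.

Now suppose that all $\mathbf F_i$ vanish. We have $r'_{ij}-r_{ij}=\mathbf e_{ij}\cdot(\mathbf y_j-\mathbf y_i)+O(\delta^2/a)$. Regrouping the linear terms by vertex and using $\mathbf F_i=0$ gives

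$$
-\sum_i\mathbf y_i\cdot\sum_j\mathbf e_{ij}\,[\bar\varphi'_{ij}-\varphi(\mathbf x_i)]=O(\delta K).
$$

In this case, $\|W*(\mu'-\mu)\|\le C(\delta^2+\delta K)$.

The band contains at least $cK^3V$ wave vectors. At each of them, the transforms of the two designed networks differ by $\sqrt{N_{\rm b}}$ in modulus. By Parseval's identity, their smoothed densities differ by at least $cK^{3/2}$ somewhere. Comparing this with the two upper bounds proves both claims. ∎

## 4 Case study: biophotonic networks

### 4.1 Initial networks

The periodic nets used in [3] are admissible starting points, but no database is needed. Take any rational coordination histogram on $\{3,\dots,Z\}$. A sufficiently long degree sequence with these frequencies and even sum is realized by a connected simple graph [18]. This graph has at least three edges outside a spanning tree.

Following the vector method for periodic nets [19], assign the three lattice translations to three of these edges, and zero to all other edges. Place the vertices at distinct points of the unit cell and rescale. The result is a connected periodic net that satisfies (G1) and has exactly the given histogram, although its strain need not be small. Theorems 1 and 2 thus cover every such histogram.

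### 4.2 Rods of finite radius

Light scatters from the solid that surrounds the bonds. Let $\Omega$ be the set of points within distance $r_0\le1$ of the network. Its spectral density is $|\hat 1_\Omega(\mathbf k)|^2/V$, with all overlaps between rods accounted for.

We assume the following nondegeneracy. There are a direction $\mathbf u$ and constants $\kappa>0$ and $t_0\in(0,1]$ such that, with positive probability, a given cell contains a vertex for which the volume $\lambda_i(t)$ added by the move $t\mathbf u$ satisfies

$$
\lambda_i(t)-\lambda_i(t')\ge\kappa\,(t-t')\qquad(0\le t'\le t\le t_0). \tag{9}
$$

This holds if, with positive probability, the volume is continuously differentiable with nonzero gradient in the position of some vertex.

**Corollary 6.** *Under (9), Theorem 1 holds with the spectral density of $\Omega$ in place of $S_{\rm b}$, and with displacements $O\big(K^{3/2}[\log(1/K)]^{1/2}\big)$.*

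*Proof.* Replace $\mu$ by $1_\Omega\,d\mathbf x$, and call a vertex eligible if it satisfies (9). Moving a handle changes $\Omega$ only within distance 2 of it. Handles are more than 4 apart, so their effects add.

Each rod is convex and of bounded size. When one end moves by $|t-t'|$, the old and new rods lie within distance $|t-t'|$ of each other. By Steiner's formula, their symmetric difference has volume $O(|t-t'|)$. Hence $\lambda_i$ is continuous, and (2) holds for $G_i(t)=\int_{\Omega(t)}\varphi$ with $CZ$ in place of $2Z$.

Equation (9) gives (5) once $12s_0\le\kappa t_0$. The proof of Proposition 4 used the geometry only through additivity, (2), and (5). Section 2.5 used only locality and bounded mass per cell. Section 3.1 therefore applies, with $V$ in place of $N_{\rm b}$. ∎

### 4.3 Reproducing the measured exponents

The exponents reported for the beetle networks range from $0.838$ to $0.995$ [3]. Choose the initial net, strain energy, and temperature profile to fit the short-range order, and then take $S_*(\boldsymbol\xi)=A|\boldsymbol\xi|^\alpha$ with the desired $\alpha$. By Theorem 1, every output follows this power law exactly and isotropically, from $K$ down to the smallest wave number of the box.

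The same parent network can also be made stealthy, or nonhyperuniform with $\alpha=0$. The resulting samples share their graph and nearly all of their local geometry. They thus allow the optical role of hyperuniformity, which [3] leaves open and [4] finds to be weak, to be tested separately from that of short-range order.

## 5 Conclusion

The algorithm of [3] lifted the restriction on coordination but left the hyperuniformity exponent as an outcome of the simulation. We have shown that this exponent, and the whole bond structure factor near the origin, can be made an input. The guarantee holds for arbitrary coordination statistics and all system sizes, with displacements that are optimal up to a logarithmic factor. Class I hyperuniformity needs no reciprocal-space step.

The result concerns long wavelengths. The cutoff $K_0$ depends on the generator, and our estimates make it small. We therefore make no claim about exponents fitted over a finite range of wave numbers in boxes of a few hundred vertices, as in [3], or about cutoffs as large as those reached numerically in [8]. The vertex structure factor is not prescribed, and we have not run simulations. How large $K$ can be in practice remains to be determined.
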